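# Projective cancellation over integral group rings via elements of norm one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nicholson's classification of the finite groups $G$, without exceptional binary polyhedral quotients, for which $\mathbb ZG$ has projective cancellation. Cancellation is deduced from strong approximation and a commutator calculation in four quaternion orders. We find the forbidden quotients by hand, and show directly that each has a stably free module which is not free. The proof uses no computer calculation, and does not assume the non-cancellation theorems of Swan, Chen and Bley–Hofmann–Johnston.

## 1. Introduction

Let $G$ be a finite group. The ring $\mathbb ZG$ has *projective cancellation* (PC) if stably isomorphic projective $\mathbb ZG$-modules are isomorphic. It has *stably free cancellation* (SFC) if stably free $\mathbb ZG$-modules are free.

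Both properties are governed by the *binary polyhedral groups*, the non-abelian finite subgroups of $\mathbb H^\times$. These are the quaternion groups
$$Q_{4n}=\langle x,y\mid x^n=y^2,\ yxy^{-1}=x^{-1}\rangle\qquad(n\ge2)$$
and three exceptional groups $\widetilde T,\widetilde O,\widetilde I$. Jacobinski [Ja68] proved PC when $G$ has no such quotient, and Swan [Sw83] settled the binary polyhedral groups themselves. Further failures of SFC were found by Swan, by Chen [Ch86] and, by computer, by Bley–Hofmann–Johnston [BHJ24]. Building on this work, Nicholson [Ni24, Theorem A] proved the equivalence of (i)–(iii) below. Our aim is to give a simpler proof, which passes through (iv).

**Theorem A.** *Suppose that none of $\widetilde T,\widetilde O,\widetilde I$ is a quotient of the finite group $G$. The following conditions are equivalent.*

- (i) *$\mathbb ZG$ has PC.*
- (ii) *$\mathbb ZG$ has SFC.*
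- (iii) *No quotient of $G$ belongs to the list*
$$Q_{4n}\ (n\ge6),\quad Q_{4n}\times C_2\ (2\le n\le5),\quad G_{(32,14)},\ G_{(36,7)},\ G_{(64,14)},\ G_{(100,7)}.\tag{1}$$
- (iv) *At most one normal subgroup of $G$ has a quaternion quotient, and such a quotient has order at most $20$.*

*Remark 1.1.* The last four names in (1) are labels from the Small Groups library. With a generator of $C_4$ acting by inversion, we have (see [Dok])
$$G_{(32,14)}=C_8\rtimes C_4,\qquad G_{(36,7)}=C_3^2\rtimes C_4,\qquad G_{(100,7)}=C_5^2\rtimes C_4.$$
The remaining group is
$$G_{(64,14)}=\langle s,t\rangle\le Q_{16}\times Q_{16},\qquad s=(x,y),\quad t=(y,x).$$
Indeed, $\langle s,t\rangle$ contains $\langle x^2\rangle\times\langle x^2\rangle$ with index four, so it has order $64$. Its generators $a=(1,x^{-2})$, $b=s$, $c=st$ satisfy the defining relations given in [Dok], namely $a^4=b^8=1$, $c^2=a^2b^4$, $bab^{-1}=cac^{-1}=a^{-1}$ and $cbc^{-1}=a^{-1}b^{-1}$.

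The proof has three parts, described below. Beyond basic algebra and number theory, it uses the idelic description of projective modules, strong approximation, Eichler's mass formula and Higman's theorem on trivial units.

**Conventions.** Modules are finitely generated left modules. An order is a $\mathbb Z$-order in a finite-dimensional semisimple $\mathbb Q$-algebra. We write $[a,b]=aba^{-1}b^{-1}$, and $\Phi_m$ for the $m$th cyclotomic polynomial.

### 1.1. Lifting elements of norm one

**Theorem B.** *Suppose that at most one normal subgroup of $G$ has a binary polyhedral quotient, and that such a quotient is $Q_8$, $Q_{12}$, $Q_{16}$ or $Q_{20}$. Then $\mathbb ZG$ has PC.*

This is the quaternionic case of [Ni24, Theorem D]. The proof there uses central Picard groups, Mayer–Vietoris sequences, results on $K_1$ from [MOV83], Swan's computation of class sets, and explicit centrally generated ideals. We replace these by one observation: commutators and elementary matrices lift to elements of norm one in $\mathbb Z_pG$, whatever $G$ is. The use of strong approximation to discard the indefinite factors goes back to Swan (compare [Sw83, §13]).

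### 1.2. Groups with two quaternion quotients

**Theorem C.** *If two distinct normal subgroups of $G$ have quotients among $Q_8,Q_{12},Q_{16},Q_{20}$, then $G$ has a quotient in (1).*

In [Ni24], this step relies on the theory of Eichler simple groups and a search in GAP and Magma. We keep the idea of passing to a subdirect product [Ni24, §6.1], and then choose generators directly.

### 1.3. Homogeneous units and the classification

**Theorem D.** *If $G$ has a quotient in (1), then $\mathbb ZG$ does not have SFC.*

This is due to [Sw83, Ch86, BHJ24] and is quoted in [Ni24]. For all but the groups $Q_{2^k}$, our proof rests on the fact that global units $a+bj$ have $a=0$ or $b=0$, whereas local elements of norm one need not. The argument is a form of Milnor patching, as used by Swan [Sw83] and Beyl–Waller [BW05] for quaternion groups, and by O'Shea [OS12] for infinite groups.

*Proof of Theorem A.* Clearly (i) implies (ii). Theorems D, C and B give (ii) ⇒ (iii), (iii) ⇒ (iv) and (iv) ⇒ (i) respectively. ∎

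**Organisation of the paper.** Parts 1, 2 and 3 prove Theorems B, C and D. Section 2 contains preliminaries for Parts 1 and 3. We do not revisit the further results of [Ni24] on groups with exceptional quotients.

# Part 1. Cancellation and elements of norm one

## 2. Projective modules and quaternion orders

### 2.1. Preliminaries on ideles

For an order $\Lambda$ in $A$, put $\Lambda_p=\mathbb Z_p\otimes\Lambda$, $\widehat\Lambda=\prod_p\Lambda_p$ and $\widehat A=\mathbb Q\otimes\widehat\Lambda$. A superscript $1$ denotes the group of units with reduced norm one in every simple factor. For $\alpha\in\widehat A^\times$, let $P_\alpha=A\cap\widehat\Lambda\alpha$.

**Theorem 2.1** (Swan [Sw60], Fröhlich [Fr75]; see [CR, §§31, 32, 49]). *Let $\Lambda=\mathbb ZG$.*

- (i) *The non-zero projective modules are, up to isomorphism, the modules $P_\alpha\oplus\Lambda^r$.*
- (ii) *$P_\alpha\cong P_\beta$ if and only if $\beta\in\widehat\Lambda^\times\alpha A^\times$.*
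- (iii) *$P_\alpha$ and $P_\beta$ are stably isomorphic if and only if $\beta\in\widehat\Lambda^\times\widehat A^1\alpha A^\times$.*

**Theorem 2.2** (Strong approximation; see [PR94, Theorem 7.12]). *If no simple factor of the semisimple $\mathbb Q$-algebra $B$ is a totally definite quaternion algebra, then $B^1$ is dense in $\widehat B^1$.*

### 2.2. Units in quaternion orders

For a commutative ring $S$ with involution, define
$$S[j]=S\oplus Sj,\qquad j^2=-1,\qquad ja=\bar aj.$$
This ring is graded by $\mathbb Z/2$, and $w=a+bj$ is *homogeneous* if $a=0$ or $b=0$. Put $\bar w=\bar a-bj$ and $N(w)=w\bar w=a\bar a+b\bar b$.

For $n\ge1$, let $\zeta$ be a primitive $2n$th root of unity, and write
$$\Gamma=\mathbb Z[\zeta][j],\qquad D=\mathbb Q(\zeta)[j],\qquad \mathcal O=\mathbb Z[\zeta+\bar\zeta],\qquad F=\mathbb Q(\zeta+\bar\zeta),\qquad\delta=\zeta-\bar\zeta.$$
If $n\ge2$, then $D$ is a totally definite quaternion algebra over $F$ with reduced norm $N$, and we identify $Q_{4n}$ with $\langle\zeta,j\rangle$. For invertible $w=a+bj$, multiplying out gives
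$$w\zeta w^{-1}=N(w)^{-1}\big(a\bar a\zeta+b\bar b\bar\zeta-\delta ab\,j\big).\tag{2}$$

The next lemma is classical. For (ii) compare [MOV83, Lemma 7.5]; the first assertion of (iii) is due to Weber.

**Lemma 2.3.**

- (i) *The elements $w\in\Gamma$ with $N(w)=1$ are those of $\langle\zeta,j\rangle$.*
- (ii) *Every unit of $\Gamma$ is homogeneous.*
- (iii) *Let $n\ge2$ be $3$, $5$ or a power of $2$. Then totally positive units of $\mathcal O$ are squares, and $\widehat D^1\cap\widehat\Gamma^\times D^\times=\widehat\Gamma^1D^1$.*

*Proof.* (i) If $a\bar a+b\bar b=1$ and $ab\ne0$, then all conjugates of the algebraic integer $a\bar a$ lie in $(0,1)$, which is impossible. So one coefficient vanishes, and the other is a root of unity by Kronecker's theorem.

(ii) If $n\le2$, then $\mathcal O=\mathbb Z$ and (i) applies. If $n\ge3$ and $w$ is a unit, then $w\zeta w^{-1}$ has norm one and trace $\zeta+\bar\zeta\neq0$. By (i) it is a power of $\zeta$, so $ab=0$ by (2).

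(iii) There is a unit of $\mathcal O$ whose norm to $\mathbb Q$ is $-1$. Take $-1$ for $n=2,3$ and $(1+\sqrt5)/2$ for $n=5$. For $n=2^k\ge4$, take $1+\zeta+\zeta^{-1}$ and use induction, noting that its norm to the subfield of index two is $-(1+\zeta^2+\zeta^{-2})$.

Now $\Pi=\operatorname{Gal}(F/\mathbb Q)$ is a $2$-group, so $\mathbb F_2\Pi$ is a local ring. The image of the sign map $\mathcal O^\times/(\mathcal O^\times)^2\to\mathbb F_2\Pi$ is an ideal containing an element of augmentation $1$. Hence the map is onto. It is bijective because both groups have order $2^{|\Pi|}$.

Finally, suppose $\gamma\in\widehat\Gamma^\times$ and $d\in D^\times$ satisfy $N(\gamma d)=1$. Then $N(d)$ is a totally positive unit, say $N(d)=e^2$, and $\gamma d=(\gamma e)(e^{-1}d)\in\widehat\Gamma^1D^1$. ∎

## 3. The cancellation theorem

In this section $2\le n\le5$, and $\ell$ is the unique prime dividing $n$. The ring $S=\mathbb Z_\ell\otimes\mathbb Z[\zeta]$ is a discrete valuation ring, with valuation $v$, uniformiser $\varpi=1+\zeta$ and residue field $\mathbb F_\ell$. We have $v(\delta)=1$ for odd $\ell$, and $v(\delta)=2$ for $\ell=2$. Also $c-\bar c\in\delta S$ for all $c\in S$.

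### 3.1. Class number one

**Lemma 3.1.** *We have $\widehat D^\times=\widehat\Gamma^\times D^\times$, and hence $\widehat D^1=\widehat\Gamma^1D^1$.*

*Proof.* The basis $1,\zeta,j,\zeta j$ shows that $\Gamma$ has reduced discriminant $\delta^2\mathcal O$. This is a power of the prime above $\ell$, and $F$ has class number one. Eichler's mass formula [Vo21, §26.1] therefore reads
$$\sum_{I}\frac1{[\operatorname{Aut}(I):\mathcal O^\times]}=2^{1-[F:\mathbb Q]}\,|\zeta_F(-1)|\,[\mathcal O:\delta^2\mathcal O]\,\frac{1-\ell^{-2}}{1-\varepsilon\ell^{-1}}.$$
Here $I$ runs over the classes of locally principal left ideals, that is, over $\widehat\Gamma^\times\backslash\widehat D^\times/D^\times$. The Eichler symbol $\varepsilon$ is $1$, $0$ or $-1$ according as $\Gamma_\ell/\operatorname{rad}\Gamma_\ell$ is $\mathbb F_\ell\times\mathbb F_\ell$, $\mathbb F_\ell$ or $\mathbb F_{\ell^2}$. Since $\Gamma_\ell/\varpi\Gamma_\ell=\mathbb F_\ell[X]/(X^2+1)$, we obtain:

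| $n$ | $F$ | $\zeta_F(-1)$ | $[\mathcal O:\delta^2\mathcal O]$ | $\varepsilon$ | mass |
|---|---|---|---|---|---|
| $2$ | $\mathbb Q$ | $-1/12$ | $4$ | $0$ | $1/4$ |
| $3$ | $\mathbb Q$ | $-1/12$ | $3$ | $-1$ | $1/6$ |
| $4$ | $\mathbb Q(\sqrt2)$ | $1/12$ | $4$ | $0$ | $1/8$ |
| $5$ | $\mathbb Q(\sqrt5)$ | $1/30$ | $5$ | $1$ | $1/10$ |

By Lemma 2.3, $\Gamma^\times=\mathcal O^\times Q_{4n}$. The trivial class thus contributes $1/(2n)$, which is the whole mass. The second assertion follows from Lemma 2.3(iii). ∎

### 3.2. Local elements of norm one

Let $\rho:\Lambda\to\Gamma$ be any surjection of orders. Put $K_p=\rho(\Lambda_p^1)$, a compact subgroup of $\Gamma_p^1$. The elements in the next lemma are familiar from Vaserstein's work on $K_1$ [Va69].

**Lemma 3.2.** *The map $\Lambda_p^\times\to\Gamma_p^\times$ is onto. The group $K_p$ is normal in $\Gamma_p^\times$ and contains all commutators of units. It also contains $(1+ab)(1+ba)^{-1}$ whenever $a,b\in\Gamma_p$ and $1+ab$ is a unit.*

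*Proof.* By semisimplicity, $\Lambda_p/\operatorname{rad}\Lambda_p=(\Gamma_p/\operatorname{rad}\Gamma_p)\times E$ for some ring $E$. When lifting an element of $\Gamma_p$, we may prescribe its image in $E$. Prescribing $1$ lifts units to units, which gives the assertions on normality and commutators.

Prescribing $0$ gives lifts $a',b'$ for which $1+a'b'$ is a unit. Then $1+b'a'$ is a unit with the same reduced norm, by the identity $\det(1+XY)=\det(1+YX)$. ∎

**Lemma 3.3.** *We have $\Gamma_p^1=K_p$ for $p\ne\ell$, and $\Gamma_\ell^1=K_\ell\, Q_{4n}$.*

*Proof.* If $p\neq\ell$, then $\Gamma_p$ has trivial discriminant, so it is a product of $2\times2$ matrix rings over discrete valuation rings. Hence $\Gamma_p^1$ is generated by elementary matrices $1+ce_{rs}$ with $r\neq s$. These lie in $K_p$ by Lemma 3.2, with $a=e_{rr}$ and $b=ce_{rs}$.

Now let $u=a+bj\in\Gamma_\ell^1$.

*Step 1. After multiplying $u$ by an element of $Q_{4n}$, we have $a\in S^\times$ and $b\in\delta S$.*

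One of $a,b$ is congruent modulo $\delta$ to a power of $\zeta$. For $\ell=3,5$, this is because the only solutions of $a^2+b^2=1$ in $\mathbb F_\ell$ are $(\pm1,0)$ and $(0,\pm1)$. For $\ell=2$, one of $a,b$ is a unit and $(S/\delta)^\times=\{1,\zeta\}$. So we may arrange that $a=1+\delta c$ with $c\in S$. Then
$$b\bar b=1-a\bar a=-\delta(c-\bar c)+\delta^2c\bar c\in\delta^2S,$$
and so $b\in\delta S$.

*Step 2. The compact group $M=S^\times K_\ell$ contains $S^\times+\delta Sj$.*

For $k\ge1$, consider the group $M_k=S^\times+\varpi^kSj$. The product formula
$$(a+bj)(c+dj)=(ac-b\bar d)+(ad+b\bar c)j$$
shows that $a+bj\mapsto b/a$ induces an isomorphism $M_k/M_{k+1}\cong\varpi^kS/\varpi^{k+1}S$. This group has prime order $\ell$.

For every $k\ge v(\delta)$, the group $M$ contains an element of $M_k\setminus M_{k+1}$. If $k=v(\delta)$, take $w=\varpi+j$ and use
$$[w,j]=1+(wj-jw)w^{-1}j^{-1}=1+\frac{\delta(\varpi-j)}{N(w)}.$$
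If $k>v(\delta)$, take $w=1+\varpi^{k-v(\delta)}j$ and use $w\zeta w^{-1}=[w,\zeta]\zeta$, which is computed in (2).

Thus $M_k\subseteq M\,M_{k+1}$ for all $k\ge v(\delta)$. Since $M_k=S^\times(1+\varpi^kSj)$, iteration shows that every element of $M_{v(\delta)}$ is a limit of elements of $M$. As $M$ is closed, Step 2 follows.

*Step 3. Conclusion.*

By Steps 1 and 2, we may assume that $u\in S^\times$ and $u\bar u=1$. Hilbert's Theorem 90 gives $u=z/\bar z$, where $z=\varpi^rz_0$ with $z_0\in S^\times$. Since $\varpi/\bar\varpi=\zeta$, we get $u=\zeta^r[z_0,j]\in Q_{4n}K_\ell$. ∎

**Corollary 3.4.** $\widehat D^1=\rho(\widehat\Lambda^1)D^1$.

*Proof.* Given $\gamma\in\widehat\Gamma^1$, choose $h\in Q_{4n}$ with $\gamma_\ell h^{-1}\in K_\ell$. Then $\gamma h^{-1}\in\prod_pK_p=\rho(\widehat\Lambda^1)$. Now apply Lemma 3.1. ∎

### 3.3. Proof of Theorem B

Let $\Lambda=\mathbb ZG$ and $A=\mathbb QG$. The image of $G$ in a totally definite quaternion factor of $A$ spans that factor, so it is binary polyhedral. Moreover, $D$ is the only simple factor of $\mathbb QQ_{4n}$ in which $x$ has order $2n$. The hypothesis therefore gives $A=B$ or $A=D\times B$, with $B$ as in Theorem 2.2. In the second case $2\le n\le5$, and the first projection $\rho$ maps $\Lambda$ onto $\Gamma$. We treat this case; for the first, omit the factor $D$.

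By Theorem 2.1(i), it suffices to show that stably isomorphic modules $P_\alpha$ and $P_\beta$ are isomorphic. We may move $\alpha$ and $\beta$ within their double cosets. By Lemmas 3.1 and 3.2, we can assume that $\rho(\alpha)=1$. By Theorem 2.1(iii), we can then assume that $\beta\in\widehat A^1\alpha$.

Corollary 3.4 gives $\rho(\beta)=\rho(\lambda)d$ with $\lambda\in\widehat\Lambda^1$ and $d\in D^1$. Replacing $\beta$ by $\lambda^{-1}\beta\,(d^{-1},1)$, we obtain $\beta^{-1}\alpha\in\{1\}\times\widehat B^1$. Hence the open set
$$\{\tau\in\widehat B^1:\ \beta\cdot(1,\tau)\in\widehat\Lambda^\times\alpha\}$$
is non-empty. It meets $B^1$ by Theorem 2.2, and so $P_\alpha\cong P_\beta$. ∎

# Part 2. The forbidden quotients

## 4. Proof of Theorem C

Let $N_1\ne N_2$ be normal subgroups with $H_i=G/N_i\cong Q_{4n_i}$, where $2\le n_1\le n_2\le5$. Replacing $G$ by $G/(N_1\cap N_2)$, we may assume that $G\le H_1\times H_2$.

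If a homomorphism $G\to C_2$ is non-trivial on $N_i$, then $G$ maps onto $H_i\times C_2$ and we are done. We may therefore assume that $G/G^2\to H_i/H_i^2$ is an isomorphism for $i=1,2$, where $G^2$ is the subgroup generated by squares. The target has order $2$ for odd $n_i$ and order $4$ for even $n_i$. So $n_1\equiv n_2 \pmod 2$.

*Suppose $n_1,n_2$ are odd,* so that $H_i=C_{n_i}\rtimes C_4$. The image of $G$ in $C_4\times C_4$ has only one subgroup of index two, so it is cyclic of order four. Any lift of a generator has order four and inverts $C_{n_1}\times C_{n_2}$. Hence $G=V\rtimes C_4$, where $V\le C_{n_1}\times C_{n_2}$ maps onto both factors.

If $V$ had prime order, then $N_1=N_2=1$. So $V=C_{n_1}\times C_{n_2}$, and $G$ is $G_{(36,7)}$, $Q_{60}$ or $G_{(100,7)}$.

*Suppose $n_1,n_2$ are even.* Then $G$ is a $2$-group, generated by any lifts $s,t$ of a basis of $G/G^2\cong C_2^2$. Every generating pair of $Q_8$ is carried to $(x,y)$ by an automorphism. The same holds for every generating pair of $Q_{16}$ whose first member lies in the coset $x\,Q_{16}^2$. This coset singles out a non-trivial element of $G/G^2$ for each factor $H_i\cong Q_{16}$.

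If two different elements are singled out, let $s,t$ be lifts of them. After applying automorphisms of the factors, $s=(x,y)$ and $t=(y,x)$. Thus $G=G_{(64,14)}$.

Otherwise we can arrange that $s=(x,x)$ and $t=(y,y)$. Since $N_1\ne N_2$, we must have $H_1=Q_8$ and $H_2=Q_{16}$. Then $s$ has order eight, $t$ has order four and inverts $s$, and $t^2\ne s^4$. Thus $G=C_8\rtimes C_4=G_{(32,14)}$. ∎

# Part 3. Explicit stably free modules

## 5. Proof of Theorem D

By Theorem 2.1, if $\Lambda=\mathbb ZG$ has SFC then
$$\widehat A^1\subseteq\widehat\Lambda^\times A^\times.\tag{$*$}$$
This condition passes to quotient orders, since a quotient of $A$ is a direct factor. It therefore suffices to show that $(*)$ fails when $G$ is one of the groups in (1).

We will use Higman's theorem [Hi40] that $(\mathbb ZH)^\times=\pm H$ when $H$ is $Q_8$ or is abelian of exponent dividing four.

### 5.1. Patching and homogeneous units

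Call surjections $\rho_i:\mathbb ZG\to R_i$ onto orders *independent* if no simple factor of $\mathbb QG$ occurs in two of the algebras $\mathbb Q\otimes R_i$.

**Lemma 5.1.** *Suppose that $\mathbb ZG$ satisfies $(*)$, that $\rho_1,\dots,\rho_r$ are independent, and that $u\in(\mathbb Z_p\otimes R_1)^1$. Then there is $\lambda\in(\mathbb Z_pG)^\times$ such that*
$$\rho_1(\lambda)\in uR_1^\times\qquad\text{and}\qquad\rho_i(\lambda)\in R_i^\times\quad(i\ge2).$$

*Proof.* Let $\sigma\in\widehat A^1$ have component $u$ in $\mathbb Q_p\otimes R_1$ and all other components $1$. By $(*)$, there is $a\in A^\times$ with $\sigma a\in\widehat\Lambda^\times$. Each $\rho_i(a)$ is then a unit at every prime, so it lies in $R_i^\times$. Take $\lambda=\sigma_pa$. ∎

**Corollary 5.2.** *Consider a commutative square of ring surjections*
$$\begin{array}{ccc}\mathbb ZG&\xrightarrow{\ \rho_2\ }&R_2\\ {\scriptstyle\rho_1}\big\downarrow&&\big\downarrow\\ R_1&\longrightarrow&\bar R\end{array}$$
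*in which $\rho_1,\rho_2$ are independent, $p\bar R=0$, and the maps $R_i\to\bar R$ are maps of $\mathbb Z/2$-graded rings. Suppose that all units of $R_1$ and $R_2$ are homogeneous. If some $u\in(\mathbb Z_p\otimes R_1)^1$ has inhomogeneous image in $\bar R$, then $(*)$ fails.*

*Proof.* Otherwise Lemma 5.1 gives $\gamma_i\in R_i^\times$ with $u\gamma_1=\gamma_2$ in $\bar R$. Then $u=\gamma_2\gamma_1^{-1}$ is homogeneous in $\bar R$. ∎

**Lemma 5.3.** *Let $S$ be a torsion-free quotient of the integral group ring of a finite abelian group, with involution induced by inversion. If $S$ is a domain, or $S/qS$ is local for some prime $q$, then all units of $S[j]$ are homogeneous.*

*Proof.* The only idempotents of $S$ are $0$ and $1$. In the second case, this is because an idempotent in $qS$ lies in $\bigcap_kq^kS=0$.

Embed $S$ in a product of rings $\mathbb Z[\zeta]$. If $w=a+bj$ is a unit, then $a$ or $b$ vanishes in each factor, by Lemma 2.3(ii). So $a\bar a/N(w)\in S$ is an idempotent. If it is $0$ then $a=0$, and if it is $1$ then $b=0$. ∎

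We will need one commutator. Let $x,y$ generate a $2$-group in which $y$ inverts $x$. The element $w=1+(1+x)y$ has odd augmentation, so it is a unit in the $2$-adic group ring. Put $u_0=[w,x]$, which has reduced norm one.

In any quotient ring where $2=0$ and $x^4=1$, the element $\nu=1+x+x^2+x^3$ is central, and $\nu x=\nu w=\nu$. There we have $wx-xw=(1+x)(x^{-1}-x)y=\nu y$, and so
$$u_0=1+(wx-xw)w^{-1}x^{-1}=1+\nu y.\tag{3}$$

### 5.2. All groups except $G_{(64,14)}$ and $Q_{2^k}$

We apply Corollary 5.2 with $R_i=S_i[j]$, $\bar R=\bar S[j]$ and $y\mapsto j$, as in the table below. In the semidirect products, $y$ generates $C_4$, $C_8=\langle x\rangle$ and $C_p^2=\langle x,x'\rangle$. In the direct products, $C_2=\langle c\rangle$.

| | $G$ | $S_1$ | $S_2$ | $\bar S$ |
|---|---|---|---|---|
| (a) | $Q_{4n}$, $n=pm\ge6$, $p$ an odd prime | $\mathbb Z[x]/(\Phi_{2n})$ | $\mathbb Z[x]/(\Phi_{2m})$ | $\mathbb F_p[x]/(\Phi_{2m})$ |
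| (b) | $C_p^2\rtimes C_4$, $p=3,5$ | $\mathbb Z[x]/(\Phi_p)$, $x'\mapsto1$ | $\mathbb Z[x,x']/(\Phi_p(x),\Phi_p(x'))$ | $\mathbb F_p[x]/(\Phi_p)$ |
| (c) | $C_8\rtimes C_4$ | $\mathbb Z[x]/(x^4+1)$ | $\mathbb Z[x]/(x^4-1)$ | $\mathbb F_2[x]/(x^4+1)$ |
| (d) | $Q_{4n}\times C_2$, $n=3,4,5$ | $\mathbb Z[x]/(x^n+1)$, $c\mapsto1$ | $\mathbb Z[x]/(x^n+1)$, $c\mapsto-1$ | $\mathbb F_2[x]/(x^n+1)$ |

The square in (a) exists because $\Phi_{2m}$ divides $\Phi_{2pm}$ modulo $p$, and the square in (b) because $\Phi_p(1)=p$. In each row the ideals defining $S_1$ and $S_2$ are coprime over $\mathbb Q$, so $\rho_1,\rho_2$ are independent.

Lemma 5.3 applies to every $S_i$. In (a) they are domains. We take $q=p$ in (b), $q=2$ in (c), and $q\mid n$ in (d). It remains to choose $u$.

- In (a) with $m\ge2$, and in (b), take $u=\frac12\big((1+x)+(1-x)j\big)$, so that $N(u)=1$. Both $1+x$ and $1-x$ are non-zero in $\bar S$, whose defining polynomial has degree at least two.
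- In (a) with $m=1$, we have $p\ge7$. Take $u=\frac15(3+4j)$.
- In (c), and in (d) with $n=4$, take $u=u_0$ and use (3).
- In (d) with $n=3,5$, the element $e=\frac1n\sum_{k=0}^{n-1}(-x)^k\in\mathbb Z_2\otimes S_1$ is the central idempotent of the commutative factor $x=-1$. Take $u=e+(1-e)j$. It equals $1$ in that factor and $j$ in the quaternion factor, so it has reduced norm one. Neither $e$ nor $1-e$ vanishes modulo $2$.

Finally, for $Q_8\times C_2$, take $R_1=R_2=\mathbb ZQ_8$ with $c\mapsto\pm1$, and $\bar R=\mathbb F_2Q_8$. Give $x$ degree $0$ and $y$ degree $1$. The units of $\mathbb ZQ_8$ are homogeneous by Higman's theorem, and $u_0$ is inhomogeneous in $\bar R$ by (3).

In every case, Corollary 5.2 shows that $(*)$ fails.

### 5.3. The group $G_{(64,14)}$

Let $G=\langle s,t\rangle$ be as in Remark 1.1, and suppose that $(*)$ holds. The commutator $[s,t]=(x^2,x^{-2})$ and its conjugate $(x^2,x^2)$ by $s$ have product $s^4$. By symmetry $t^4$ also lies in the commutator subgroup, so $G^{\mathrm{ab}}$ has exponent dividing four.

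Take $n=4$. Let $\rho_1,\rho_2:\mathbb ZG\to\Gamma$ come from the two projections to $Q_{16}$, and let $\rho_3:\mathbb ZG\to\mathbb Z[G^{\mathrm{ab}}]$ be the natural map. These are independent, since the two projections have different kernels. Lemma 5.1 gives $\lambda\in(\mathbb Z_2G)^\times$ and $\gamma_1,\gamma_2\in\Gamma^\times$ with
$$\rho_1(\lambda)=u_0\gamma_1,\qquad\rho_2(\lambda)=\gamma_2,\qquad\rho_3(\lambda)\in\mathbb Z[G^{\mathrm{ab}}]^\times=\pm G^{\mathrm{ab}}.$$
Multiplying $\lambda$ on the right by an element of $\pm G$, we may assume that $\rho_3(\lambda)=1$. Then $\lambda-1$ lies in the two-sided ideal generated by $[s,t]-1$.

We now work in $\Gamma/2\Gamma$, where $x^4=y^2=1$. Both $\rho_1$ and $\rho_2$ send $[s,t]-1$ to the central element $z=1+x^2$, whose square is zero. For $g\in G$, the product $z\rho_i(g)$ depends only on the class of $g$ in $G/G^2=\{1,s,t,st\}$. Hence there are $\mu_0,\dots,\mu_3\in\mathbb F_2$ with
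$$\begin{aligned}u_0\gamma_1&=1+z(\mu_0+\mu_1x)+z(\mu_2+\mu_3x)y,\\ \gamma_2&=1+z(\mu_0+\mu_2x)+z(\mu_1+\mu_3x)y.\end{aligned}$$
In both lines, the part of degree $0$ is a unit. Since $\gamma_2$ is homogeneous, the second line gives $\mu_3=0$.

By (3), $u_0\gamma_1=\gamma_1+\nu y\gamma_1$. Both summands are homogeneous and the second is not a unit, so $\gamma_1$ has degree $0$. Being a unit of $\mathbb F_2\langle x\rangle$, it satisfies $\nu\gamma_1=\nu$. The part of degree $1$ in the first line is therefore $\nu y=z(1+x)y$. This gives $\mu_3=1$, a contradiction.

### 5.4. Quaternion $2$-groups

Let $G=Q_{4n}$, where $n\ge8$ is a power of two, and suppose that $(*)$ holds. Then $\widehat D^1=\widehat\Gamma^1D^1$ by Lemma 2.3(iii). Put $S=\mathbb Z_3\otimes\mathbb Z[\zeta]$ and $i=\zeta^{n/2}$.

Modulo $2n$, the integer $3$ has order $n/2$, and $-1$ is not a power of $3$. So $S$ is a product of two unramified extensions of $\mathbb Z_3$ of degree $n/2$, which are exchanged by the involution. The solutions of $\xi\bar\xi=1$ in $S$ therefore have $3^{n/2}-1$ residues modulo $3$. Since $3^{n/2}-1>2n$, we can choose a solution $\xi$ which is not congruent modulo $3$ to a power of $\zeta$.

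Put $c=(1+i)\xi$. Both $w=1+cj\in\Gamma_3$ and $w_0=1+(1+i)j\in\Gamma$ have norm $3$. Consider the idele which is $ww_0^{-1}$ at $3$ and $1$ elsewhere, and write it as $\gamma d$ with $\gamma\in\widehat\Gamma^1$ and $d\in D^1$. Then $dw_0$ equals $\gamma_3^{-1}w$ at $3$ and $\gamma_p^{-1}w_0$ at each $p\ne3$. Thus $dw_0=a+bj$ lies in $\Gamma\cap\Gamma_3w$, and $a\bar a+b\bar b=3$.

For $f,g\in S$, we have $(f+gj)w=(f-g\bar c)+(fc+g)j$. Since $1+c\bar c=3$, it follows that
$$b\equiv ac\pmod{3S}.\tag{4}$$
As $c$ is a unit, neither $a$ nor $b$ is zero: otherwise both would lie in $3S$, and $9$ would divide the norm.

Write $a=\sum a_k\zeta^k$ and $b=\sum b_k\zeta^k$ in the basis $1,\zeta,\dots,\zeta^{n-1}$. Comparing coefficients of $1$ in $a\bar a+b\bar b=3$ gives $\sum a_k^2+\sum b_k^2=3$. So one of $a,b$ is a power of $\zeta$, and the other has the form $\zeta^r(1+\zeta^{m})$ with $|1+\zeta^{m}|^2=2$. This forces $\zeta^{m}=\pm i$. Hence $b/a$ is $(1+i)^{\pm1}$ times a power of $\zeta$.

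Since $(1+i)^2\equiv-i\pmod3$, congruence (4) now shows that $\xi$ is congruent to a power of $\zeta$ modulo $3$. This contradiction completes the proof of Theorem D. ∎

## References

- [BHJ24] W. Bley, T. Hofmann and H. Johnston, *Determination of the stably free cancellation property for orders*, arXiv:2407.02294.
- [BW05] F. R. Beyl and N. Waller, *A stably free nonfree module and its relevance for homotopy classification, case $Q_{28}$*, Algebr. Geom. Topol. **5** (2005), 899–910.
- [Ch86] H. F. Chen, *The locally free cancellation property of the group ring $\mathbb ZG$*, PhD thesis, University of Illinois at Urbana-Champaign, 1986.
- [CR] C. W. Curtis and I. Reiner, *Methods of representation theory*, vols. I and II, Wiley, 1981 and 1987.
- [Dok] T. Dokchitser, *GroupNames*, people.maths.bris.ac.uk/~matyd/GroupNames/.
- [Fr75] A. Fröhlich, *Locally free modules over arithmetic orders*, J. Reine Angew. Math. **274/275** (1975).
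- [Hi40] G. Higman, *The units of group-rings*, Proc. London Math. Soc. (2) **46** (1940), 231–248.
- [Ja68] H. Jacobinski, *Genera and decompositions of lattices over orders*, Acta Math. **121** (1968), 1–29.
- [MOV83] B. Magurn, R. Oliver and L. Vaserstein, *Units in Whitehead groups of finite groups*, J. Algebra **84** (1983), 324–360.
- [Ni24] J. Nicholson, *The cancellation property for projective modules over integral group rings*, arXiv:2406.08692.
- [OS12] S. O'Shea, *Stably free modules over virtually free groups*, arXiv:1209.2283.
- [PR94] V. Platonov and A. Rapinchuk, *Algebraic groups and number theory*, Academic Press, 1994.
- [Sw60] R. G. Swan, *Induced representations and projective modules*, Ann. of Math. **71** (1960), 552–578.
- [Sw83] R. G. Swan, *Projective modules over binary polyhedral groups*, J. Reine Angew. Math. **342** (1983), 66–172.
- [Va69] L. N. Vaserstein, *On the stabilization of the general linear group over a ring*, Mat. Sb. **79(121)** (1969), 405–424.
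- [Vo21] J. Voight, *Quaternion algebras*, Graduate Texts in Mathematics 288, Springer, 2021.
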